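# A short proof that symbolic powers of cover ideals of Cohen–Macaulay very well-covered graphs have linear quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seyed Fakhari proved that if the cover ideal of a very well-covered graph has a linear resolution, then all its symbolic powers have linear quotients and linear resolutions. We give a short proof from the definitions. A single walk through the maximal independent sets labels the vertices, and the resulting lexicographic order gives linear quotients for every symbolic power. The proof uses no polarization, auxiliary graph, Cohen–Macaulay theory, or structure theorem for very well-covered graphs.

## 1. The theorem and earlier proofs

Let $G=(V,E)$ be a finite simple graph, and let $S$ be the polynomial ring over a field whose variables are the vertices of $G$. We call the maximal independent sets of $G$ *facets*, and write $N(v)$ for the set of neighbours of $v$. The graph is *very well-covered* if it has $2h$ vertices, none of them isolated, and every facet has $h$ elements.

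The *cover ideal* of $G$ and its *symbolic powers* are
$$J=\bigcap_{vw\in E}(v,w),\qquad J^{(k)}=\bigcap_{vw\in E}(v,w)^k .$$
The minimal generators of $J$ are the monomials $m_F=\prod_{v\notin F}v$, where $F$ is a facet. Writing $m(v)$ for the exponent of $v$ in a monomial $m$, we have
$$m\in J^{(k)}\iff m(v)+m(w)\ge k\ \text{ for every edge } vw. \tag{1}$$

A monomial ideal has *linear quotients* if its minimal monomial generators can be listed as $m_1,\dots,m_r$ so that each ideal $(m_1,\dots,m_{t-1}):m_t$ is generated by variables.

**Theorem** (Seyed Fakhari [7, Theorem 3.6]). *Let $G$ be a very well-covered graph whose cover ideal $J$ has a linear resolution. Then, for every $k\ge1$, the ideal $J^{(k)}$ has linear quotients and a linear resolution.*

### Earlier proofs

The proof in [7] has four stages.

1. By the Eagon–Reiner theorem, $G$ is Cohen–Macaulay. It therefore has a labelling satisfying the five conditions of the Cohen–Macaulay criterion of Crupi, Rinaldo and Terai [2] (see also [6, Lemma 3.1]). That criterion rests on the existence and properties of perfect matchings in very well-covered graphs, which go back to Favaron [3].
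2. An auxiliary graph $G_k$ on $2hk$ vertices is constructed, and the five conditions are verified for it. The converse direction of the criterion shows that $G_k$ is Cohen–Macaulay and very well-covered.
3. Such graphs are shellable [2, 6], so the cover ideal of $G_k$ has linear quotients.
4. That cover ideal is identified with the polarization of $J^{(k)}$, and linear quotients are shown to descend from the polarization.

The simplest later proof I know is that of Lu and Wang [5, Proposition 3.7 and Corollary 3.8]. They replace stage 3 by a short exchange argument for squarefree cover ideals, and obtain the stronger conclusion that $J^{(k)}$ is weakly polymatroidal. They still use the criterion, the graph $G_k$ and polarization. A converse to the theorem is proved in [8].

### What is new

The contribution of this note is the proof, which makes two simplifications.

* **The structure theory is replaced by a walk.** We walk through the facets and record which vertex replaces each starting vertex when it first leaves. This produces a perfect matching and a triangular ordering of it at the same time (Step 2). In [2, Lemma 3.5], the same labelling is obtained by quoting the existence of a perfect matching, deducing transitivity from an unmixedness criterion, excluding alternating 4-cycles, and taking a linear extension of the resulting partial order.
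* **All powers are treated directly in $S$.** We apply the exchange to the generators of $J^{(k)}$ themselves. This removes stages 2 and 4 above, together with the converse direction of the criterion.

The other ingredients have precedents. Step 1 is the standard fact that Cohen–Macaulay complexes are connected in codimension one. Step 3 is an instance of a lemma of Benedetti and Varbaro on basic $k$-covers [1, Lemma 2.1]. For $k=1$, the exchange in Step 4 is that of Lu and Wang. The passage from linear quotients to a linear resolution is standard [4, Proposition 8.2.1]. All of these are proved below. The only outside tools are the Koszul complex and the long exact sequence of Tor, used in the last paragraph.

## 2. The proof

A *swap* is a passage from one facet to another by removing one vertex and inserting one vertex.

**Step 1. Any two facets are joined by a sequence of swaps.**

Present $J$ by the free module with basis elements $e_F\mapsto m_F$. Since the resolution is linear, the syzygies are generated by those of the form $ve_F-we_{F'}$, where $v,w$ are variables, $F\neq F'$ and $vm_F=wm_{F'}$. In each such syzygy, $F$ and $F'$ differ by a swap.

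Let $\mathcal C$ be the set of facets reachable by swaps from a given facet. Define an $S$-linear map by sending $e_F$ to $m_F$ if $F\in\mathcal C$, and to $0$ otherwise. It kills the generating syzygies, and hence all syzygies. If there were facets $F\in\mathcal C$ and $F'\notin\mathcal C$, it would send the syzygy $m_{F'}e_F-m_Fe_{F'}$ to $m_{F'}m_F\ne0$. So $\mathcal C$ contains every facet.

**Step 2. The vertices can be labelled $x_1,\dots,x_h,y_1,\dots,y_h$ so that**
$$x_i\in N(y_i)\subseteq\{x_1,\dots,x_i\}\qquad\text{for all } i. \tag{2}$$

Start at a facet $Y$ and walk by swaps through all the facets, allowing repetitions. Each $y\in Y$ is removed at some point, because $y$ has a neighbour and a facet containing that neighbour omits $y$. Name the elements of $Y$ so that their *first* removals occur in the order $y_h,y_{h-1},\dots,y_1$. Let $x_i$ be the vertex inserted at the first removal of $y_i$, and write that swap as
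$$F\longrightarrow F'=(F\setminus\{y_i\})\cup\{x_i\}.$$

Since $F$ is maximal, $x_i$ has a neighbour in $F$. Since $F'$ is independent, this neighbour is $y_i$. Moreover, $F'$ still contains $y_1,\dots,y_{i-1}$, so none of these is adjacent to $x_i$.

Thus $i$ is the least index $j$ with $x_iy_j\in E$. In particular, the $x_i$ are distinct and lie outside the independent set $Y$. As $|V|=2h$, they make up all of $V\setminus Y$, and (2) follows.

**Step 3. A monomial $m\in J^{(k)}$ is a minimal generator if and only if**
$$m(x_i)+m(y_i)=k\qquad\text{for all } i. \tag{3}$$

If (3) holds, lowering any exponent violates (1) on some edge $x_iy_i$, so $m$ is minimal.

Conversely, let $m$ be minimal. Each vertex $v$ with $m(v)>0$ has a neighbour $w$ with $m(v)+m(w)=k$, since otherwise $m/v\in J^{(k)}$. In particular, no exponent exceeds $k$. Suppose that $m(x_i)+m(y_i)>k$. Then both terms are positive, so there are $p\in N(x_i)$ and $q\in N(y_i)$ with
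$$m(p)+m(q)=\bigl(k-m(x_i)\bigr)+\bigl(k-m(y_i)\bigr)<k.$$
By (1), the set $\{p,q\}$ is independent (possibly $p=q$). A facet containing it contains neither $x_i$ nor $y_i$, and at most one vertex of each other edge $x_jy_j$. That facet has fewer than $h$ elements, a contradiction.

**Step 4. The lexicographic order gives linear quotients.**

By (3), a minimal generator $m$ of $J^{(k)}$ is determined by the vector $(m(x_1),\dots,m(x_h))$. List the minimal generators $m_1,\dots,m_r$ in decreasing lexicographic order of these vectors. Put $I_t=(m_1,\dots,m_t)$, with $I_0=0$.

Fix $m=m_t$ and an earlier generator $u$. There is an index $i$ with
$$u(x_j)=m(x_j)\ \text{ for } j<i,\qquad u(x_i)>m(x_i).$$
By (3), $u(y_i)<m(y_i)$. Hence $m'=x_im/y_i$ is a monomial, and $m'(y_i)\ge u(y_i)$.

To see that $m'\in J^{(k)}$, we need only check (1) on the edges at $y_i$. On $x_iy_i$ the sum of exponents is still $k$. By (2), any other such edge is $x_jy_i$ with $j<i$, and there
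$$m'(x_j)+m'(y_i)\ \ge\ u(x_j)+u(y_i)\ \ge\ k.$$
So $m'\in J^{(k)}$. It satisfies (3), so it is a minimal generator, and it precedes $m$.

Since $x_im=y_im'$, the variable $x_i$ lies in $I_{t-1}:m$. It also divides $u/\gcd(u,m)$. As $u$ runs over the earlier generators, the monomials $u/\gcd(u,m)$ generate $I_{t-1}:m$. This ideal is therefore generated by variables, and $J^{(k)}$ has linear quotients.

Finally, every $m_t$ has degree $kh$ by (3). Thus
$$I_t/I_{t-1}\cong \bigl(S/(I_{t-1}:m_t)\bigr)(-kh)$$
has a $kh$-linear resolution, namely a shifted Koszul complex on variables. By induction on $t$ and the long exact sequence of Tor, each $I_t$ has a $kh$-linear resolution. In particular, so does $I_r=J^{(k)}$. ∎

## 3. Remarks

**The stronger conclusion of Lu and Wang.** The exchange $m\mapsto x_im/y_i$ in Step 4 verifies the definition of a weakly polymatroidal ideal for the order $x_1>\dots>x_h>y_1>\dots>y_h$. So the proof also gives [5, Corollary 3.8].

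**The hypothesis.** The linear resolution of $J$ is used only in Step 1. For $k=1$, the proof therefore shows that three conditions on a very well-covered graph are equivalent: the facets are connected by swaps, $J$ has linear quotients, and $J$ has a linear resolution. This is the Alexander dual form of the equivalence of strong connectedness, shellability and Cohen–Macaulayness proved in [2], obtained here as a consequence.

**Isolated vertices.** Excluding isolated vertices is the standard convention. It is assumed in the proof in [7] and is part of the definition in [8]. It cannot be dropped: for a triangle $abc$ together with one isolated vertex, every facet contains half of the vertices and $J=(ab,ac,bc)$ has a linear resolution, but $J^{(2)}=(abc,a^2b^2,a^2c^2,b^2c^2)$ does not. On the other hand, adding isolated vertices to a graph covered by the theorem only adds unused variables, so the conclusion persists.
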